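\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Classical information in a quantum network]
{Classical information in a network of finite-level quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The members of a team sit at the vertices of an acyclic directed graph. Some
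of them are shown inputs, some must announce outputs, and the reward depends
on all of these. Along each edge $e$ they may pass a quantum $d_e$-level
system or, in the classical version, one of $d_e$ letters. Frenkel and Weiner
proved that for a single edge, leading to a receiver who has no input, the two
versions are equally good in every game.

We determine what happens in every network. There are exactly three
possibilities, and the graph decides between them. Either quantum and
classical links are exactly equivalent; or they are not, but a number of extra
bits that does not depend on the dimensions suffices for an exact classical
simulation; or the quantum links have an advantage in rate, and some games are
won exponentially more often. The last case occurs precisely when a graph
associated with the network fails to be series--parallel. The middle case
occurs already when a qutrit is split into two qubits at a relay. The
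simulation uses mixed discriminants, volume sampling and the Supply--Demand
Theorem.

We also show that the Frenkel--Weiner theorem fails if the receiver may send
back a single classical bit.
\end{abstract}

\maketitle

\section{Introduction}

When can a qubit be replaced by a bit? Suppose that Alice knows the value of
$x$ and hands Bob a quantum $n$-level system, which he measures to produce a
value $z$. Frenkel and Weiner \cite{FW} proved that the conditional
distribution of $z$ given $x$ can be reproduced exactly by shared randomness
and a classical message with $n$ possible values. So there is no game in which
the quantum system earns more. They also pointed out that this is no longer
true if Bob has an input of his own, or if he shares entanglement with Alice.
We now know that in these two situations no finite classical alphabet need be
sufficient \cite{GSV,Tav}.

It is tempting to conclude that a quantum advantage needs one of these two
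ingredients. Consider, however, the following game.

Six boxes are arranged in three rows, labelled $0,+,-$, and two columns,
labelled $0,1$. Bob will name a row and Carol will name a column, and the team
wins if the box so chosen contains a prize. Put
\[
N_+=\{(0,1),(+,0),(+,1)\},\qquad N_-=\{(0,1),(-,0),(-,1)\}.
\]
The set of boxes with a prize is drawn uniformly from eight possibilities: any
single box other than $(0,0)$, the whole row $0$, the complement of $N_+$, or
the complement of $N_-$. Only Alice sees this set. She may send a trit to a
relay, who may then send one bit to Bob and one bit to Carol. We shall see
that the best winning probability is $5/8$. If the trit and the bits are
replaced by a qutrit and two qubits, then the team does strictly better. Yet
nobody but Alice has an input, there is no prior entanglement, and the theorem
of Frenkel and Weiner holds for each of the three links separately.

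The gain in this game is small. Could it be made large by using bigger systems
and more relays? And which feature of the network is responsible for it?

In general, the players occupy the vertices of an acyclic directed graph, and
each edge carries a system of prescribed dimension. Quantum advantages in this
setting have been studied for particular networks, by dimension witnesses and
numerical optimization \cite{BBP,DLC} and by variants of dense coding
\cite{GD}. Our main result, Theorem~\ref{main}, treats all networks, all
dimensions and all games at once. To our knowledge no such classification was
available before.

To state it, join a new source to the players with an input, and join the
players with an input or an output to a new sink. Suppose first that the
resulting graph is series--parallel. Then every quantum strategy can be
simulated {\it exactly} by a classical one that uses at most
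$\lceil\log_2 (8|E|)\rceil$ extra bits on each of the $|E|$ edges, however
large the quantum systems are. No extra bits are ever needed if and only if no
player without an input can reach two different outputs. If the graph is not
series--parallel, then there is a game that is won with certainty using $O(m)$
qubits per edge, but only with probability $2^{-\Omega(m)}$ using the same
number of bits.

The answer can be sensitive to small changes. Let Alice be joined to Bob both
directly and through a relay, and let her be the only one with an input. If
only Bob has an output, then quantum links are useless. If the relay has an
output as well, then their advantage is exponential.

The main new ingredients are the exact simulation with bounded overhead, given
in Section~\ref{lists}, and the game above, analysed in Section~\ref{relay}.
The simulation follows \cite{FW} in letting the shared randomness select a
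short list of outcomes, and in finishing with the Supply--Demand Theorem. The
lists of different players must now fit together. To achieve this we use the
leveraged volume sampling of Derezi\'nski, Warmuth and Hsu \cite{DWH}, which
was devised for least squares regression. The exponential separations of
Section~\ref{bridge} are assembled from two known protocols, dense coding
\cite{BW} and hidden matching \cite{BJK}. Our contribution there is to show
that one of them can be forced on every network that is not series--parallel.

Finally, one may ask about a receiver who talks back. Wilde \cite{Wilde}
showed that classical feedback does not improve the chance of identifying a
uniformly random message sent through noiseless quantum links. In
Section~\ref{feedback} we show that for other games it does help: two qubits
and one bit of feedback are worth more than two bits and unlimited feedback.

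\bigskip\noindent
{\bf Notations and terminology.}
We write $[k]=\{1,\dots,k\}$, and $\one$ for an identity operator.
Inequalities between Hermitian operators refer to the positive semidefinite
order. Paths are directed and may have length zero. An {\it instrument} is a
finite family of completely positive maps, indexed by the outcomes, whose sum
preserves the trace. A {\it series--parallel} graph has two terminals, a start
and an end. It is either a single edge from the start to the end, or is
obtained from two series--parallel graphs by identifying the end of the first
with the start of the second (series composition), or by identifying their
starts and their ends (parallel composition).

\section{Channel matrices of a network}\label{sets}

A {\it network} is a finite acyclic directed graph $G=(V,E)$, with parallel
edges allowed, together with nonempty sets $I,O\subseteq V$ of {\it inputs} and
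{\it outputs}. These sets may intersect. We require that every vertex lie on a
path from $I$ to $O$. A {\it capacity function} $d$ assigns a positive integer
$d_e$ to each edge. An edge of capacity $1$ carries nothing.

Give each $v\in I$ a finite alphabet $X_v$ and each $v\in O$ a finite alphabet
$Z_v$. A strategy of the team determines a {\it channel matrix}, whose entries
are the conditional probabilities of $z\in\prod Z_v$ given $x\in\prod X_v$.

In a pure classical strategy, each edge $e$ carries a letter from $[d_e]$.
Each player computes the letters on the outgoing edges, and the output if there
is one, from the letters on the incoming edges and the input if there is one.

\begin{Def}
Let $\cC_d=\cC_d(G)$ be the convex hull of the channel matrices of pure
classical strategies.
\end{Def}

In a quantum strategy, the edge $e$ carries a system with Hilbert space
$\C^{d_e}$. Each player applies an instrument from the tensor product of the
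incoming systems to the tensor product of the outgoing ones. The instrument may
depend on the player's input, and its outcome is the player's output. In
particular, any player may create entanglement and distribute it.

\begin{Def}
Let $\cQ_d=\cQ_d(G)$ be the convex hull of the channel matrices of quantum
strategies.
\end{Def}

Taking convex hulls amounts to allowing shared randomness. Equalities and
inclusions between these sets are always meant to hold for all alphabets. The
expected reward in a game is an arbitrary affine function of the channel
matrix. So $\cC_d=\cQ_d$ if and only if the classical and quantum optima agree
in every game.

Let $G^+$ be obtained from $G$ by adding vertices $s$ and $t$, an edge from $s$
to each vertex in $I$, and an edge from each vertex in $I\cup O$ to $t$. Its
terminals are $s$ and $t$. A {\it fork} is a vertex of $G$, not in $I$, from
which there are paths to two different outputs. Our main result is

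\begin{Th}\label{main}
Let $G$ be a network.
\begin{enumerate}
\item[(a)] If $G^+$ is series--parallel and $G$ has no fork, then
$\cC_d=\cQ_d$ for all $d$.
\item[(b)] If $G^+$ is series--parallel and $G$ has a fork, then
\[
\cC_d\subseteq\cQ_d\subseteq\cC_{8|E|d}
\]
for all $d$, but $\cC_d\ne\cQ_d$ for some $d$ with values at most $3$.
\item[(c)] If $G^+$ is not series--parallel, then there is a capacity function
$d$ with the following property. For every $m\ge1$, there is a game that is won
with certainty by an element of $\cQ_{d^m}$, whereas for every positive integer
$\Delta$, every element of $\cC_{\Delta d^m}$ wins it with probability at most
\[
5\,\Delta^{|E|}\,2^{-m/10}.
\]
\end{enumerate}
\end{Th}

Here products and powers of $d$ are taken edge by edge. The theorem of Frenkel
and Weiner \cite[Theorem 3]{FW} is case (a) for a single edge whose tail is
the only input and whose head is the only output. We use it below.

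The inclusion $\cC_d\subseteq\cQ_d$ is clear, since letters can be sent as
standard basis vectors. For the other direction, we first describe the networks
in (a) and (b). Take a rooted tree, directed away from the root, and replace
each of its edges by a series--parallel graph having the ends of that edge as
terminals. We call the result a {\it tree of blocks}, the inserted graphs its
{\it blocks}, and the vertices of the original tree its {\it joints}.

\begin{Lemma}\label{structure}
If $G^+$ is series--parallel, then $G$ is a disjoint union of trees of blocks.
The roots are the inputs, and all outputs are joints.
\end{Lemma}

\begin{proof}
We claim that if $H$ is series--parallel with start $a$ and end $t$, then
$H-t$ is a tree of blocks rooted at $a$, in which all in-neighbours of $t$ are
joints. This is clear for a single edge. In a parallel composition, we identify
the roots of the two trees. In a series composition of $H_1$ and $H_2$, the
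graph $H-t$ consists of the block $H_1$ followed by the tree of blocks $H_2-t$.
The claim follows by induction.

Thus $G^+-t$ is a tree of blocks rooted at $s$, and all inputs and outputs are
joints. Every edge leaving $s$ ends at a joint, so the blocks starting at $s$
have no inner vertices. Hence the children of $s$ are exactly the inputs. Now
delete $s$.
\end{proof}

Define the capacity $\capa H$ of a block recursively. It is $d_e$ for a single
edge $e$, the minimum of the two capacities for a series composition, and their
product for a parallel composition.

\begin{Lemma}\label{reduce}
Let $G$ be a tree of blocks whose only input is the root and whose outputs are
joints. Let $T$ be the underlying tree, and let $c$ assign to each edge of $T$
the capacity of its block. Then, for all positive integers $\Delta$,
\[
\cQ_d(G)\subseteq\cQ_c(T),\qquad \cC_{\Delta c}(T)\subseteq\cC_{\Delta d}(G).
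\]
\end{Lemma}

\begin{proof}
The inner vertices of a block $H$ have no inputs or outputs. Together they
implement a quantum channel, from the systems leaving the start of $H$ to the
systems entering its end. This channel is a composition of a channel into
$\C^{\capa H}$ and a channel out of it. Indeed, for a series composition we
factor the part of smaller capacity, and for a parallel composition we take the
tensor product of the two factorizations. The two channels can be absorbed in
the instruments at the terminals. This proves the first inclusion.

By the same induction, a block with edge capacities $\Delta d_e$ can transmit
any one of $\Delta\capa H$ letters without error. This proves the second.
\end{proof}

A quantum strategy on a disjoint union is a product of strategies on the
components, and these can be simulated independently. So the simulation
statements in (a) and (b) need only be proved for rooted trees.

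\bigskip\noindent
{\bf Proof of Theorem~\ref{main}(a).}
Every leaf of the tree is an output. Since there is no fork, a joint that is
neither the root nor a leaf has exactly one child and is not an output. We may
merge the two blocks that meet there. So we may assume that the tree is a star,
with leaves $1,\dots,k$ and capacities $c_1,\dots,c_k$.

Let $z_0$ be the output of the root, a constant if there is none. Given $x$ and
$z_0$, the root sends out a state on $\bigotimes_j\C^{c_j}$, and leaf $j$
performs a fixed measurement with outcome $z_j$. The conditional distribution
of $z_j$ given $(x,z_0,\dots,z_{j-1})$ arises by applying this measurement to
the corresponding conditional state on $\C^{c_j}$. By the theorem of Frenkel
and Weiner, the channel from $(x,z_0,\dots,z_{j-1})$ to $z_j$ is a mixture of
pure classical strategies with $c_j$ letters.

Choose such a pure strategy for each $j$, independently. The root samples
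$z_0$. For $j=1,\dots,k$ in turn, it computes the letter for leaf $j$, and from
it the value $z_j$ that this leaf will announce. The joint distribution is the
required one by the chain rule.
\qed

\begin{Rem}
If the network is used $m$ times, with arbitrary coding across the uses, then
the capacities become $d^m$. In cases (a) and (b), the number of extra bits
needed for exact simulation does not grow with $m$. In case (c), it grows
linearly with $m$, even if we only want to win with a fixed positive
probability. So quantum and classical links are always interchangeable at the
same rate if and only if $G^+$ is series--parallel. This condition can be
tested in linear time \cite{VTL}.
\end{Rem}

\section{Nested lists of outcomes}\label{lists}

By Lemmas~\ref{structure} and \ref{reduce}, the inclusion in
Theorem~\ref{main}(b) follows from

\begin{Th}\label{tree}
Let $T$ be a rooted tree with $\ell\ge1$ edges, whose only input is the root.
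Then $\cQ_d(T)\subseteq\cC_{8\ell d}(T)$ for all $d$.
\end{Th}

The argument used for a star does not work here. A relay does not know $x$, so
the few combinations of outputs that it can order from its children must be
fixed in advance. We shall select them by repeatedly thinning out a system of
weights.

We use the Supply--Demand Theorem (see \cite{LP}) in the following form. Let
$S$ be a random subset of a finite set $\Omega$, and let $P$ be a probability
measure on $\Omega$. If
\begin{equation}\label{hall}
\PP(S\cap R\ne\emptyset)\ge P(R)\qquad\textrm{for all }R\subseteq\Omega,
\end{equation}
then an element of $S$ can be chosen, at random and depending on $S$, so that
its distribution is $P$.

The next lemma describes one step of thinning. The distribution in its proof
and the bound on $\E B^{-1}$ are from \cite{DWH}, and the description of this
distribution as a mixture is from \cite{DWH2}. We include a proof, as we also
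need the middle inequality.

\begin{Lemma}\label{sample}
Let $u_1,\dots,u_N\in\C^n$ be nonzero vectors with $\sum u_iu_i^*=\one$, and
let $k\ge n$. There is a random vector $\beta\in[0,\infty)^N$, taking finitely
many values and having at most $k$ nonzero entries, such that
$B=\sum\beta_iu_iu_i^*$ is always invertible and, for all $i$,
\[
\E\beta_i=1,\qquad
\E(\beta_iB)\le\Big(1+\frac nk\Big)\one,\qquad
\E B^{-1}\le\frac{k}{k-n+1}\,\one .
\]
\end{Lemma}

\begin{proof}
Put $F_i=u_iu_i^*$, $w_i=\tr F_i$ and $P_i=F_i/w_i$. Then $\sum w_i=n$. Let
$\E_0$ denote expectation when $i_1,\dots,i_k$ are independent with
distribution $(w_i/n)$, and put $M=\sum_jP_{i_j}$.

Expand an $r\times r$ minor of $M$ by multilinearity in the columns. Since the
$P_i$ have rank one, the terms that use the same $j$ twice vanish. Also,
$\E_0P_{i_j}=\one/n$. So the expectation of the minor is
$(k)_r=k(k-1)\cdots(k-r+1)$ times the corresponding minor of $\one/n$. In
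particular,
\[
\E_0\det M=(k)_n\,n^{-n},\qquad \E_0\adj M=(k)_{n-1}\,n^{1-n}\,\one .
\]

Now reweight the distribution of $(i_1,\dots,i_k)$ by $\det M/\E_0\det M$. Let
$\nu_i$ be the number of occurrences of $i$, and put $\beta_i=n\nu_i/(kw_i)$.
Then $B=(n/k)M$ is invertible. Since $\adj M\ge0$ also for singular $M$, we get
\[
\E B^{-1}\le\frac kn\cdot\frac{\E_0\adj M}{\E_0\det M}=\frac k{k-n+1}\,\one .
\]

By the Cauchy--Binet formula, $\det M$ is the sum of
$\det\sum_{j\in J}P_{i_j}$ over the $n$-element sets $J\subseteq[k]$. For any
indices $h_1,\dots,h_n$, we have
\[
w_{h_1}\cdots w_{h_n}\det(P_{h_1}+\dots+P_{h_n})=n!\,D(F_{h_1},\dots,F_{h_n}),
\]
where $D$ is the mixed discriminant. So the reweighted sequence arises as
follows. We choose $J$ uniformly, fill its positions according to the
distribution $D(F_{h_1},\dots,F_{h_n})$ used in \cite{FW}, and fill the other
positions independently with distribution $(w_i/n)$. Consequently,
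\[
\E\prod_i\zeta_i^{\nu_i}
=\det\Big(\sum_i\zeta_iF_i\Big)\Big(\sum_i\zeta_i\frac{w_i}n\Big)^{k-n}.
\]
Differentiating at $\zeta=(1,\dots,1)$ gives $\E\nu_i=kw_i/n$, so that
$\E\beta_i=1$. Differentiating twice gives
\begin{align*}
\E(\nu_i\nu_h-\delta_{ih}\nu_i)
&=w_iw_h\Big(1+\frac{2(k-n)}n+\frac{(k-n)(k-n-1)}{n^2}\Big)-\tr(F_iF_h)\\
&\le \frac{k^2}{n^2}\,w_iw_h .
\end{align*}
Thus $\E(\beta_i\beta_h)\le1+\delta_{ih}n/(kw_i)$, and
$\E(\beta_iB)\le\one+(n/k)P_i$.
\end{proof}

Let $\Omega$ be a finite set and $L\subseteq\C^\Omega$ a nonzero subspace. Call
$\omega\in\Omega$ {\it relevant} for $L$ if some vector in $L$ has a nonzero
coordinate at $\omega$. We view a function $\alpha:\Omega\to[0,\infty)$ as a
diagonal operator, and write $\alpha_L$ for its compression to $L$.

\begin{Def}
A random function $\alpha:\Omega\to[0,\infty)$, taking finitely many values, is
{\it $K$-good} for $L$ if $\alpha_L$ is always invertible and, for all relevant
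$\omega$,
\[
\E\alpha(\omega)=1,\qquad
\E\big(\alpha(\omega)\alpha_L\big)\le K\one,\qquad
\E\alpha_L^{-1}\le K\one .
\]
\end{Def}

The constant function $1$ is $1$-good. The point of the definition is that it
survives the three operations that occur in a tree.

\begin{Lemma}\label{ops}
Let $\alpha$ be $K$-good for $L$.
\begin{enumerate}
\item If $\alpha'$ is independent of $\alpha$ and $K'$-good for $L'$, then
$\alpha\otimes\alpha'$ is $KK'$-good for $L\otimes L'$.
\item $\alpha$ is $K$-good for every nonzero subspace of $L$.
\item For each integer $\kappa\ge2$, there is a random function $\tilde\alpha$
that is $\frac{\kappa}{\kappa-1}K$-good for $L$, whose support is contained in
that of $\alpha$ and has at most $\kappa\dim L$ elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have
$(\alpha\otimes\alpha')_{L\otimes L'}=\alpha_L\otimes\alpha'_{L'}$, and a pair
is relevant if and only if both of its components are. All three expectations
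factorize.

(2) Compression preserves the second condition. It preserves the third because
the inverse of a compression of a positive definite operator is at most the
compression of its inverse.

(3) Let $e_\omega^L$ be the orthogonal projection to $L$ of the standard basis
vector at $\omega$. Given $\alpha$, the vectors
\[
u_\omega=\alpha(\omega)^{1/2}\,\alpha_L^{-1/2}e^L_\omega
\]
satisfy $\sum u_\omega u_\omega^*=\one$ on $L$. Apply Lemma~\ref{sample} to the
nonzero ones, with $n=\dim L$ and $k=\kappa n$. Put $\beta_\omega=0$ for the
others, and put $\tilde\alpha(\omega)=\alpha(\omega)\beta_\omega$. Then
$\tilde\alpha_L=\alpha_L^{1/2}B\alpha_L^{1/2}$. Both constants in
Lemma~\ref{sample} are at most $\kappa/(\kappa-1)$. So, for relevant $\omega$,
we have $\E(\tilde\alpha(\omega)\mid\alpha)=\alpha(\omega)$ and
\[
\E\big(\tilde\alpha(\omega)\tilde\alpha_L\mid\alpha\big)
\le\frac\kappa{\kappa-1}\,\alpha(\omega)\alpha_L,\qquad
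\E\big(\tilde\alpha_L^{-1}\mid\alpha\big)\le\frac\kappa{\kappa-1}\,\alpha_L^{-1}.
\]
It remains to average over $\alpha$.
\end{proof}

\bigskip\noindent
{\bf Proof of Theorem~\ref{tree}.}
Fix a quantum strategy. Let $a$ be the root, and for $v\ne a$ let $d_v$ be the
capacity of the edge entering $v$. Refine the instrument at each $v\ne a$ so
that each outcome has a single Kraus operator, and let $Z_v$ now denote the set
of refined outcomes. It suffices to simulate these, since the actual output of
$v$, if any, is a function of the refined one. Let $Z_a$ be the output alphabet
of the root, a singleton if the root has no output.

Define $\Omega_v=Z_v\times\prod_w\Omega_w$ recursively, where $w$ runs over the
children of $v$. The Kraus operators at $v\ne a$ form an isometry
\[
\C^{d_v}\to\C^{Z_v}\otimes\bigotimes_w\C^{d_w}.
\]
Composing it with the isometries further down the tree, we get an isometry from
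$\C^{d_v}$ to $\C^{\Omega_v}$. Its image $L_v$ satisfies
\[
\dim L_v=d_v,\qquad L_v\subseteq\C^{Z_v}\otimes\bigotimes_wL_w .
\]
For the root, put $L=\C^{Z_a}\otimes\bigotimes_wL_w$. For each input $x$, the
joint distribution $P_x$ of all outcomes is the diagonal of a density operator
on $\C^{\Omega_a}$ that is supported on $L$.

We construct random weights from the leaves upward. At $v\ne a$, take the
tensor product of the constant function $1$ on $Z_v$ and the independent
weights $\alpha_w$ of the children. Regard it as a weight for $L_v$, and thin
it out with $\kappa=2\ell$. Call the result $\alpha_v$. At the root, let
$\alpha=\alpha_a$ be the tensor product itself. There are $\ell$ thinning steps
in all, and $(1-\frac1{2\ell})^\ell\ge\frac12$. So Lemma~\ref{ops} shows that
$\alpha$ is $2$-good for $L$.

Let $S_v$ be the union of the supports of $\alpha_v$ in four independent runs
of this construction. Then
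\begin{equation}\label{nested}
S_v\subseteq Z_v\times\prod_wS_w\quad\textrm{for all }v,\qquad
|S_v|\le8\ell d_v\quad\textrm{for }v\ne a .
\end{equation}
The distribution of these lists does not depend on $x$, so they can serve as
the shared randomness. By \eqref{nested}, the root can make the team produce
any element of $S_a$, using $8\ell d_v$ letters on the edge entering $v$. Each
player $v\neq a$ is told an element of $S_v$, announces its first component,
and passes the other components on to the children. It therefore remains to
verify \eqref{hall} for $S=S_a$ and $P=P_x$.

Since $P_x$ is a mixture of distributions $(|\psi_\omega|^2)$ with unit vectors
$\psi\in L$, we may assume that it is one of these. Fix $R\subseteq\Omega_a$,
and put $p=P_x(R)$ and $q=1-p$. For a single run, let
\[
Y=\sum_{\omega\in R}\alpha(\omega)|\psi_\omega|^2,\qquad
Y'=\sum_{\omega\notin R}\alpha(\omega)|\psi_\omega|^2,\qquad
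\mu=\PP(Y=0).
\]
If $Y>0$, then the support of $\alpha$ meets $R$. So it is enough to prove that
$\mu^4\le q$.

We have $\E Y=p$, $\E Y'=q$ and $Y+Y'=\langle\psi,\alpha_L\psi\rangle$. Hence
\[
\E Y^2\le\sum_{\omega\in R}|\psi_\omega|^2\,
\big\langle\psi,\E(\alpha(\omega)\alpha_L)\psi\big\rangle\le2p .
\]
By the Cauchy--Schwarz inequality, $\PP(Y>0)\ge p/2$, that is,
\begin{equation}\label{first}
\mu\le(1+q)/2 .
\end{equation}
On the other hand,
$\langle\psi,\alpha_L\psi\rangle\langle\psi,\alpha_L^{-1}\psi\rangle\ge1$
always. So $Y'\langle\psi,\alpha_L^{-1}\psi\rangle\ge1$ whenever $Y=0$, and
\begin{equation}\label{second}
\mu\le\E\sqrt{Y'\langle\psi,\alpha_L^{-1}\psi\rangle}\le\sqrt{2q}.
\end{equation}
If $q\le1/4$, then \eqref{second} gives $\mu^4\le4q^2\le q$. If $q\ge1/4$, we
use \eqref{first}. The convex function $((1+q)/2)^4-q$ is negative at $1/4$ and
zero at $1$, so again $\mu^4\le q$.
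\qed

\section{An inequality for a qutrit and two qubits}\label{relay}

We return to the six boxes of the Introduction. A pure classical strategy can
select only the boxes in a certain set $S$. This set has at most three
elements, since the relay receives a trit. It lies in at most two rows, since
Bob receives a bit. The number of prize sets for which the team wins is at most
\begin{equation}\label{five}
|S\setminus\{(0,0)\}|+[S\textrm{ meets row }0]
+[S\not\subseteq N_+]+[S\not\subseteq N_-],
\end{equation}
where a bracket is $1$ if the statement in it is true and $0$ otherwise.

We claim that \eqref{five} is at most $5$. This is clear if the first term is
at most $2$, or if the second term vanishes. Otherwise, $S$ consists of $(0,1)$
and two boxes outside row $0$. These two must lie in the same row, so $S=N_+$
or $S=N_-$, and one of the last two terms vanishes. Thus no classical strategy
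wins with probability above $5/8$. The choice $S=N_+$ attains this value.

\begin{Th}\label{fork}
With a qutrit and two qubits, the game can be won with probability
$\frac18\left(5+\frac2{201}\right)$.
\end{Th}

\begin{proof}
Let $\xi=(|00\rangle+|11\rangle)/\sqrt2$. The relay maps the qutrit
isometrically onto $\xi^\perp\subset\C^2\otimes\C^2$, and sends the first qubit
to Bob and the second to Carol. So Alice can prepare any unit vector in
$\xi^\perp$. Carol measures in the standard basis. Bob uses the operators
$u_bu_b^*$, which sum to $\one$, where
\[
u_0=\sqrt{\tfrac23}\,(1,0),\qquad
u_\pm=\sqrt{\tfrac23}\,\big(-\tfrac12,\pm\tfrac{\sqrt3}2\big).
\]

Alice can make the box $(b,c)$ come up with probability equal to the squared
length of the projection of $u_b\otimes|c\rangle$ to $\xi^\perp$. These six
numbers sum to $\dim\xi^\perp=3$, and the one for $(0,0)$ is
$\frac23-\frac13=\frac13$. So the five single boxes contribute $8/3$. The state
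$|01\rangle$ gives row $0$ with probability $2/3$. For the complement of
$N_\pm$, Alice prepares
\[
\frac1{\sqrt{67}}\Big(3\sqrt3\,|00\rangle\mp2\,|01\rangle
\pm3\,|10\rangle-3\sqrt3\,|11\rangle\Big)\in\xi^\perp .
\]
The boxes $(0,1)$, $(\pm,0)$ and $(\pm,1)$ then have probabilities
$\frac23\cdot\frac4{67}$, $0$ and $\frac23\cdot\frac{49}{4\cdot67}$, which sum
to $65/402$. The total over the eight prize sets is
\[
\frac83+\frac23+2\Big(1-\frac{65}{402}\Big)=5+\frac2{201}. \qedhere
\]
\end{proof}

\bigskip\noindent
{\bf End of the proof of Theorem~\ref{main}(b).}
Let $w$ be a fork that comes last in a topological order. Choose paths from $w$
to two different outputs. By Lemma~\ref{structure}, no edge of $G$ enters an
input, so a second common vertex of these paths would be a later fork. Thus
they meet only at $w$. At least one has positive length; put Bob at its end,
and Carol at the end of the other.

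Give both paths capacity $2$, give a path from an input to $w$ capacity $3$,
and give all other edges capacity $1$. Alice sits at that input. The classical
bound $5/8$ still applies. So does the strategy of Theorem~\ref{fork}, with
intermediate players forwarding what they receive. If Carol sits at $w$, she
measures her qubit there.
\qed

\section{Networks with a bridge}\label{bridge}

A {\it bridge} consists of four distinct vertices $p,u,v,r$ and five internally
disjoint paths
\[
p\to u,\qquad p\to v,\qquad u\to v,\qquad u\to r,\qquad v\to r .
\]
An acyclic directed graph with a single source and a single sink is
series--parallel if and only if it contains no bridge \cite{Duffin,VTL}.

We need a version of the hidden matching game \cite{BJK} with exponentially
small classical value. Put $n=2^{16}$. Alice receives functions
$x^1,\dots,x^m:\mathbb F_2^{16}\to\{\pm1\}$. Bob receives nonzero vectors
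$y^1,\dots,y^m\in\mathbb F_2^{16}$. All of these are uniform and independent.
Bob must name points $i_j\in\mathbb F_2^{16}$ and signs $b_j$ such that
\[
b_j=x^j(i_j)\,x^j(i_j+y^j)\qquad(j=1,\dots,m).
\]
A quantum message of dimension $n^m$ wins with certainty. Alice sends the
states $n^{-1/2}\sum_ix^j(i)|i\rangle$, and Bob measures the $j$-th of them in
the basis $(|i\rangle\pm|i+y^j\rangle)/\sqrt2$. The classical bound is obtained
by the Fourier method used for a single copy in \cite{BRSW}.

\begin{Lemma}\label{hm}
If Alice sends one of $n^m$ letters, the winning probability is at most
$(3/4)^m$.
\end{Lemma}

\begin{proof}
We may assume that the strategy is pure. Fix a letter $\lambda$, so that $i_j$
and $b_j$ are functions of $y$. The probability that Bob's answer is correct
for a given $x$ is
\[
f_\lambda(x)=2^{-m}\sum_{J\subseteq[m]}g_J(x),\qquad
g_J(x)=\E_y\prod_{j\in J}b_j\,x^j(i_j)\,x^j(i_j+y^j).
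\]
The polynomial $g_J$ is multilinear of degree at most $2|J|$. The absolute
values of its coefficients sum to at most $1$. Each of them is at most
$(n-1)^{-|J|}$, because the monomial determines $y^j$ for all $j\in J$. Hence
$\|g_J\|_2\le(n-1)^{-|J|/2}\le255^{-|J|}$.

Bonami's inequality \cite[Theorem 9.21]{OD} states that
$\|g\|_\theta\le(\theta-1)^{k/2}\|g\|_2$ for $\theta\ge2$ and polynomials of
degree at most $k$ in independent uniform signs. With $\theta=64$, it gives
\[
\|f_\lambda\|_{64}\le2^{-m}\Big(1+\frac{63}{255}\Big)^m\le(5/8)^m .
\]
The winning probability is at most
\[
\E_x\max_\lambda f_\lambda(x)
\le\Big(\sum_\lambda\|f_\lambda\|_{64}^{64}\Big)^{1/64}
\le\Big(2^{1/4}\cdot\frac58\Big)^m\le(3/4)^m . \qedhere
\]
\end{proof}

\bigskip\noindent
{\bf Proof of Theorem~\ref{main}(c).}
It suffices to treat $\Delta=1$. Indeed, take a pure strategy with $\Delta$
times as many letters, and write each letter as a pair whose second component
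lies in $[\Delta]$. Instead of being sent, these components can be guessed
using shared randomness. For each input, all guesses are right with probability
$\Delta^{-|E|}$, and then the outputs are unchanged.

In each of the three cases below, edges that are not mentioned get capacity
$1$, and inputs and outputs that are not mentioned get one-letter alphabets.
All capacities will be $m$-th powers of integers that do not depend on $m$.

\medskip\noindent
{\it Case 1: some vertex of $G$ can be reached from two different inputs.}
Let $w$ be the first such vertex in a topological order. Paths from the two
inputs $a$ and $a'$ to $w$ meet only at $w$, and we may assume that $a\ne w$.
Play hidden matching, with $x$ shown at $a$ and $y$ shown at $a'$. Give the path
from $a$ capacity $n^m$ and the path from $a'$ capacity $(n-1)^m$. Give a path
from $w$ to an output capacity $(2n)^m$, which is enough for the answer. The
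quantum team wins with certainty. For the classical team, all information about
$x$ passes through one letter out of $n^m$, so Lemma~\ref{hm} applies.

\medskip
From now on, assume that we are not in Case 1. Then no edge of $G$ enters an
input. Take a bridge in $G^+$. We have $p\ne s$, for otherwise the paths
$p\to u$ and $p\to v$ would start through two different inputs, and both of
these would reach $v$. Choose a path in $G$ from an input $a$ to $p$. By
acyclicity, it meets the bridge only at $p$.

\medskip\noindent
{\it Case 2: $r\ne t$.}
Choose a path from $r$ to an output. The task is to reproduce there a uniformly
random $x\in[4^m]$ shown at $a$. Give this path and the path $a\to p\to v$
capacity $4^m$. Give the paths $u\to v$, $u\to r$ and $v\to r$ capacity $2^m$.

In the quantum strategy, $u$ sends the two halves of $m$ maximally entangled
pairs of qubits to $v$ and $r$. Then $v$ transmits $x$ to $r$ by dense coding
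\cite{BW}. In a pure classical strategy, the letters sent by $u$ are constant.
So the output depends on $x$ only through one letter out of $2^m$, and it is
correct with probability at most $2^{-m}$.

\medskip\noindent
{\it Case 3: $r=t$.}
The last edges of the paths $u\to t$ and $v\to t$ start at two different
outputs $o_1$ and $o_2$. Let $X$ and $Y$ be the sets of possible $x$ and $y$ in
hidden matching. Now both $x$ and $y$ are shown at $a$. The team wins if $o_1$
announces $x$, and $o_2$ announces $y$ together with a correct answer. The
capacities are as follows:
\[
\begin{array}{c|c|c|c|c|c}
a\to p&p\to u&p\to v&u\to v&u\to o_1&v\to o_2\\ \hline
|X||Y|&|X|&|Y|&n^m&|X|&(2n)^m|Y|
\end{array}
\]
The quantum team sends $x$ to $u$ and $y$ to $v$, and wins with certainty.

A classical team could try to exploit that $p$ knows both $x$ and $y$. We show
that the duty to announce them leaves little room for this. Fix a pure
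strategy. Each of the $|X|$ letters that $p$ can send towards $u$ determines
the output of $o_1$ and the letter $\lambda\in[n^m]$ that $u$ sends towards
$v$. Let $\Lambda_x$ be the set of letters $\lambda$ that occur together with
the output $x$. Given $\lambda$, each of the $|Y|$ letters that $p$ can send
towards $v$ determines the output of $o_2$. Let $A_{\lambda,y}$ be the set of
answers that occur together with $y$. Then
\[
\E_x|\Lambda_x|\le1,\qquad \E_y|A_{\lambda,y}|\le1\quad\textrm{for all }\lambda .
\]
The team can win only if $A_{\lambda,y}$ contains a correct answer for some
$\lambda\in\Lambda_x$.

Put $\varepsilon=(3/4)^{m/4}$ and $k=\lfloor1/\varepsilon\rfloor$, so that
$1/(2\varepsilon)\le k\le1/\varepsilon$. By Markov's inequality and the
independence of $x$ and $y$, except with probability at most $1/k+k/k^2$, we
have $|\Lambda_x|\le k$ and $|A_{\lambda,y}|\le k^2$ for all
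$\lambda\in\Lambda_x$. For $i\le k$ and $j\le k^2$, consider the strategy for
hidden matching in which Alice sends the $i$-th element $\lambda$ of
$\Lambda_x$ and Bob answers with the $j$-th element of $A_{\lambda,y}$. They
act arbitrarily when these elements do not exist. By Lemma~\ref{hm}, each of
these $k^3$ strategies wins with probability at most $\varepsilon^4$. So the
team wins with probability at most
\[
2/k+k^3\varepsilon^4\le5\varepsilon .
\]

\medskip
Since $(3/4)^{1/4}<2^{-1/10}$, the bound is at most $5\cdot2^{-m/10}$ in all
three cases.
\qed

\section{Classical feedback}\label{feedback}

We close with a situation that Theorem~\ref{main} does not cover. There are
only two players, Bob has no input, and there is no prior entanglement. Alice
sends her systems one after the other, and between them Bob may send classical
messages back to her.

Classically, such feedback is useless. In a pure strategy, Bob's final output
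is a function of the letters he has received, so Alice could have sent them all
at once. In the quantum case, feedback does not help to identify a uniformly
random message \cite[Section 3]{Wilde}. Nevertheless, we have

\begin{Th}\label{fb}
There is a game in which two qubits from Alice to Bob, with one bit of feedback
between them, win with probability $13/15$, whereas two bits with unlimited
feedback win with probability at most $5/6$.
\end{Th}

\begin{proof}
There are eight boxes $(\tau,j,k)\in\{0,1\}^3$, and Bob must name one that
contains a prize. Alice sees which two boxes do. With probability $1/3$, they
form one of the four {\it pairs} $\{(\tau,j,0),(\tau,j,1)\}$, chosen uniformly.
With probability $2/3$, they form one of the sixteen {\it transversals},
consisting of one box with $\tau=0$ and one with $\tau=1$, chosen uniformly.

A pure classical strategy can select only the boxes in a set $S$ of size at
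most $4$. Suppose that $S$ meets $h$ pairs and has $s_\tau$ elements with first
coordinate $\tau$. It misses a fraction $(4-s_0)(4-s_1)/16$ of the
transversals. This is at least $(h-2)/8$. Indeed, if $h=3$, then
$s_0,s_1\ge1$ and the fraction is at least $3/16$; if $h=4$, then $s_0=s_1=2$
and it is $1/4$. So the winning probability is at most
\[
\frac13\cdot\frac h4+\frac23\Big(1-\frac{h-2}8\Big)=\frac56 .
\]

In the quantum strategy, Bob applies to the first qubit the instrument with
Kraus operators
\[
K_0=\frac1{\sqrt5}\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
K_1=\frac1{\sqrt5}\begin{pmatrix}1&0\\0&2\end{pmatrix},
\]
and reports the outcome $\tau$ to Alice. When the second qubit arrives, he
obtains $(j,k)$ by measuring both qubits in the Bell basis
\[
\Phi_{jk}=\big(|0,j\rangle+(-1)^k|1,1-j\rangle\big)/\sqrt2 .
\]

For the pair with first coordinates $(\tau,j)$, Alice sends $|\tau\rangle$ and
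then $|\tau\oplus j\rangle$, and wins with probability $4/5$. For a
transversal, she first sends one half of $\Phi_{00}$. Having heard $\tau$, she
applies to the other half the Pauli matrix that turns $\Phi_{00}$ into
$\Phi_{jk}$, where $(\tau,j,k)$ is the box with the prize, and sends that half.
She wins with probability
\[
\sum_\tau|\langle\Phi_{00},(K_\tau\otimes\one)\Phi_{00}\rangle|^2
=2\Big(\frac3{2\sqrt5}\Big)^2=\frac9{10}.
\]
Altogether we get $\frac13\cdot\frac45+\frac23\cdot\frac9{10}=\frac{13}{15}$.
\end{proof}

We do not know whether a bounded number of extra bits always suffices for the
exact simulation of protocols with feedback. The proof of Theorem~\ref{tree}
does not apply, because it needs a subspace of amplitudes that has small
dimension and does not depend on $x$. It is also open whether the factor $8|E|$
in Theorem~\ref{main}(b) can be replaced by an absolute constant.

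\end{document}
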